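\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1}\ \ }{\ \ \ $\blacksquare$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ \ }
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\J}{\mathbf J}
\newcommand{\K}{\mathbf K}
\newcommand{\M}{\mathbf M}
\newcommand{\JJ}{\mathbb J}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\bd}{\mathbf d}
\newcommand{\hh}{\widehat h}
\newcommand{\X}{\mathcal X}
\newcommand{\Cat}{\operatorname{Cat}}

\begin{document}
\title{Relative periodic orbits on the energy and momentum levels of a symmetric Hamiltonian Hopf bifurcation}
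\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound from below the number of relative periodic orbits created in a Hamiltonian Hopf bifurcation with a compact symmetry group. The count is made either at a given energy and phase shift, or at a given momentum, singular values included. We also prove that, whatever the nonlinear terms, non-periodic relative periodic orbits bifurcate if and only if the Lie algebra does not act by scalars on the resonance space. Examples show in what sense the estimates are optimal.
\end{abstract}

\section{Introduction}

Consider a compact Lie group $G$, a symplectic representation $(V,\omega)$ of $G$, and a smooth family $h_\lambda$ of invariant Hamiltonians with an equilibrium at the origin. A {\bfi Hamiltonian Hopf bifurcation} occurs when imaginary eigenvalues of opposite Krein signs collide and leave the imaginary axis. Our subject is the {\bfi relative periodic orbits (RPOs)} born in this process, that is, the motions that are periodic modulo $G$.

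The periodic orbits were analyzed in \cite{MS,vdM85,Br} and, with symmetry, in \cite{vdM90}. The general theorem on RPOs is due to Chossat, Ortega, and Ratiu \cite[Theorem 3.3]{COR}; see also the remarks in \cite{BPRT}. Under irreducibility and transversality assumptions, it bounds the number of RPOs with a given small drift by the number of zeros of an equivariant vector field on a sphere. It leaves three questions open. First, it is stated for every small energy and every $\lambda$, but its proof fixes the amplitude and solves for $\lambda$. Second, it does not control the momentum. Third, its authors point out that they know no case where it forces a non-periodic RPO. They obtain such orbits in \cite[Theorem 4.2]{COR}, under a restriction on the dimension and a rank condition on the nonlinear terms.

The theorems of Weinstein and Moser \cite{W,Mo} and their versions for RPOs \cite{LT,O,GL} do not answer these questions, since they need a Hessian that is definite on the resonance space. The extension by Bartsch \cite{Ba} needs a nonzero signature. At a Hamiltonian Hopf bifurcation the signature is zero and the reduced spaces are in general not compact.

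Let $4n$ be the dimension of the resonance space. None of the following results assumes irreducibility.
\begin{itemize}
\item The energy, the phase shift, and $\lambda$ can all be prescribed exactly when a certain quartic form $Q$ takes a positive value. This holds under transversality, for $Q$ without nonzero critical points, and comes with a category bound (Theorem~\ref{A}).
\item RPOs exist at every small nonzero value of the momentum and action allowed by the linear group action, again with a category bound (Theorem~\ref{B}). At regular values, with momentum $\mu$, we find at least $n-\frac12(\dim G+\dim G_\mu)$ of them. If $\lambda$ is prescribed and nothing is assumed about the nonlinear terms, the admissible momenta are of the order of the cube of the frequency gap, and this range is optimal.
\item Non-periodic RPOs bifurcate if and only if $\g$ does not act by scalars on the resonance space. They then occur on every small energy level, for suitable $\lambda$. No transversality or nonlinear nondegeneracy is needed (Theorem~\ref{C}).
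\end{itemize}

The proofs combine three ingredients:
\begin{description}
\item[(i)] An extension to RPOs of the reduction of Vanderbauwhede and van der Meer \cite{VM}, which treats all small drifts at once and preserves energy, momentum, and action exactly.
\item[(ii)] A priori bounds that depend only on the weights of the representation.
\item[(iii)] Lusternik--Schnirelmann theory and the Lefschetz theorem on momentum level sets.
\end{description}

Section~\ref{s2} sets up the hypotheses and these tools. Section~\ref{s3} contains the counting theorems and the examples on their optimality. Section~\ref{s4} treats non-periodic orbits and spherical symmetry. The reduction is proved in the Appendix.

\section{Preliminaries and hypotheses}\label{s2}

The space $V$ is finite dimensional and $h_\lambda(v)$ is $C^\infty$ in $(v,\lambda)$. We write $\omega(X_h,\cdot)=\bd h$ and $A_\lambda=DX_{h_\lambda}(0)$, and $h^{(2)}_\lambda$ is the quadratic part of $h_\lambda$. The momentum map $\K$ has components $\K^\xi(v)=\frac12\omega(\xi v,v)$. Lie algebras are identified with their duals by invariant inner products. The collision is placed at $\lambda=0$ and at frequency $1$. \emph{The next three hypotheses are in force throughout.}
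\begin{description}
\item[(H1)] $h_\lambda(0)=0$ and $\bd h_\lambda(0)=0$.
\item[(H2)] The eigenvalues of $A_0$ in $i\mathbb Z$ are exactly $\pm i$.
\item[(K)] For small $\lambda<0$, no eigenvalue of $A_\lambda$ near $i$ is imaginary. For small $\lambda>0$ they are all imaginary and form two groups separated by a gap. The form $h_\lambda^{(2)}$ is positive definite on the real generalized eigenspaces of the upper group, and negative definite on those of the lower group.
\end{description}
We write the frequency gap as $(\nu_\lambda-\delta(\lambda),\nu_\lambda+\delta(\lambda))$. The opposite arrangement of signs reduces to this one on replacing $(\omega,h_\lambda)$ by $(-\omega,-h_\lambda)$.

\head{The resonance space} Let $U$ be the real generalized eigenspace of $A_0$ for $\pm i$, and let $\JJ$ be the semisimple part of $A_0|_U$. The maps $e^{\theta\JJ}$ define a circle action with momentum map $\J(u)=\frac12\omega(\JJ u,u)$. Thus $\Gamma=G\times S^1$ acts on $U$ with momentum map $\M=(\K,\J)$. Note that $\Gamma$--invariant functions are even.

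We may assume that $A_\lambda$ preserves $U$ and commutes there with $\JJ$. Indeed, let $\pi_k(\lambda)$ be the spectral projections for the eigenvalues near $i$, near $-i$, and elsewhere. The solution of $T'=\sum_k\pi_k'\pi_kT$, $T(0)=\mathrm{Id}$, is a real equivariant symplectic change of variables that makes them constant.

For $\lambda<0$ the stable subspace of $A_\lambda|_U$ is Lagrangian and $\Gamma$--invariant. Hence $\dim U=4n$ for some $n$. A {\bfi compatible norm} on $U$ is one of the form $|u|^2=\omega(iu,u)$, with $i$ a $\Gamma$--invariant complex structure preserving $\omega$. Let $\mathfrak t$ be the Lie algebra of a maximal torus of $\Gamma$. Decomposing $u=\sum u_\chi$ into weight vectors, we have
\begin{equation}\label{weights}
\M^\zeta(u)=\tfrac12\sum_\chi\chi(\zeta)|u_\chi|^2,\qquad \zeta\in\mathfrak t.
\end{equation}
The weights are nonzero. Since $U$ is the complexification of an invariant Lagrangian subspace, $\chi$ and $-\chi$ have the same multiplicity.

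Put $V_0=\ker(A_0|_U-\JJ)$. Some statements use one or both of the following conditions.
\begin{description}
\item[(L)] $V_0$ is a Lagrangian subspace of $U$.
\item[(T)] The quadratic form $\alpha=\partial_\lambda h^{(2)}_\lambda|_{\lambda=0}$ is positive definite on $V_0$.
\end{description}
Up to our normalizations, the hypotheses of \cite{COR} imply all five conditions, with $\delta(\lambda)$ of order $\sqrt\lambda$. This is read off from the normal form of the Hessian in \cite[Section 2]{COR}.

By (K), the form $h_\lambda^{(2)}-\nu_\lambda\J$ is positive definite on $U$ for $\lambda>0$. Its limit $h_0^{(2)}-\J$ is semidefinite with kernel $V_0$. Under (L), an invariant Lagrangian complement therefore gives coordinates $u=(q,p)\in T^*V_0$ in which
\begin{equation}\label{qp}
h^{(2)}_0-\J=\tfrac12|p|^2,\qquad \M^\eta(q,p)=\langle p,\eta q\rangle .
\end{equation}
In particular $\M$ is unchanged by $(q,p)\mapsto(tq,p/t)$.

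\head{Loops and the equivalent system} Let $\mathcal L^k=C^k(\R/2\pi\mathbb Z,V)$, on which $S^1$ acts by translation, and let $\oint$ denote the mean over the circle. For $\eta=(\xi,\nu)\in\g\times\R$ put $\eta x=\xi x+\nu\dot x$ and
\[
\Omega(x,y)=\oint\omega(x,y),\qquad \mathcal H_\lambda(x)=\oint h_\lambda(x),\qquad \mathcal M^\eta(x)=\tfrac12\Omega(\eta x,x).
\]
The critical points of $\mathcal S=\mathcal H_\lambda-\mathcal M^\eta$ are the solutions of
\begin{equation}\label{rpo}
\mathcal R(x,\eta):=X_{h_\lambda}(x)-\eta x=0.
\end{equation}
Each gives an RPO $\exp(t\xi)x(\nu t)$ with {\bfi velocity} $\eta$, relative period $2\pi/\nu$, and {\bfi phase shift} $\exp(2\pi\xi/\nu)$. Its energy is $\mathcal H_\lambda(x)$.

Write $\mathcal M(x)=(\mu,j)$. We call $j$ the {\bfi action}. The phase shift fixes the momentum of the RPO, and for small $\xi$ so does $\exp(t\xi)$. Hence that momentum is $\mu$, and $\xi\in\g_\mu$.

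\emph{Except in Section~\ref{sharp}, ``RPO'' means a nonzero solution of \eqref{rpo} with $(x,\lambda,\eta)$ in an arbitrarily small, preassigned neighborhood of $(0,0,\eta_\circ)$, where $\eta_\circ=(0,1)$.} The constants $c$ in our statements depend on this neighborhood. Two RPOs are $G$--distinct if they are not related by an element of $G$ and a time shift.

We identify $u\in U$ with the loop $e^{\theta\JJ}u$. Let $N^k$ be the $\Omega$--orthogonal complement of $U$ in $\mathcal L^k$, and let $\Pi$ be the projection onto $U$. The splitting is preserved by $\Gamma$ and $A_\lambda$. By (H2), $L=d/d\theta-A_0$ is an isomorphism from $N^1$ to $N^0$. So there is a unique small loop $x_*(u,\eta,\lambda)\in u+N^1$ with $(1-\Pi)\mathcal R(x_*,\eta)=0$. At $\lambda=0$, $\eta=\eta_\circ$, the expansion
\[
\mathcal S(x_*(q))=Q(q)+O(|q|^6),\qquad q\in V_0,
\]
defines an invariant quartic form $Q$. Its gradient plays the role of the cubic term in the bifurcation equation of \cite{COR}.

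\begin{proposition}\label{red}
There is a smooth family of $\Gamma$--equivariant maps $\Psi_\lambda$, from a neighborhood of $0$ in $U$ to $\mathcal L^1$, with $\Psi_\lambda(0)=0$ and the following properties. Put $\hh_\lambda=\mathcal H_\lambda\circ\Psi_\lambda$.
\begin{description}
\item[(i)] $\mathcal M\circ\Psi_\lambda=\M$, and $\psi_\lambda(u)=\Psi_\lambda(u)(0)$ defines an embedding into $V$.
\item[(ii)] For $(\lambda,\eta)$ near $(0,\eta_\circ)$, the small solutions of \eqref{rpo} are exactly the loops $\Psi_\lambda(u)$ with $\bd(\hh_\lambda-\M^\eta)(u)=0$.
\item[(iii)] $\hh_\lambda=h_\lambda^{(2)}+O(|u|^4)$ for $\lambda\ge0$, and $\hh_0-\J=Q+O(|q|^6)$ on $V_0$.
\end{description}
\end{proposition}

The proof is in the Appendix. A critical point of $g-\M^\eta$ is called a {\bfi relative equilibrium} of the invariant function $g$, with velocity $\eta$. The trajectory in (ii) is $\psi_\lambda(\exp(t\eta)u)$, so different $\Gamma$--orbits of relative equilibria give $G$--distinct RPOs.

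\head{A priori bounds} The first bound shows that the restriction on $\eta$ in (ii) is harmless.

\begin{lemma}\label{vel}
Every relative equilibrium $u$ of $\hh_\lambda$ has a velocity $\eta_\circ+o(1)$, uniformly as $(u,\lambda)\to0$.
\end{lemma}

\begin{pf}
Let $Y=X_{\hh_\lambda}-\JJ$ and $\kappa>0$. At $(u,\lambda)=0$ the derivative $DY=A_0-\JJ$ is nilpotent. In the invariant norm whose square is $\sum_k(2/\kappa)^{2k}|(A_0-\JJ)^ku|^2$, we therefore have $\|DY\|\le\kappa$ near that point.

Suppose $Y(u)=\eta u$. After conjugation, $\eta\in\mathfrak t$. Equivariance gives $\zeta Y(u)=DY(u)\zeta u$, so
\[
|\zeta\eta u|\le\kappa|\zeta u|\qquad\text{for all }\zeta\in\mathfrak t.
\]
Split $u$ into its nonzero real isotypic components $u_\chi$. They are orthogonal, and $\chi$ is defined up to sign. List them by decreasing norm, and let $\chi_1,\dots,\chi_d$ be the weights that are not linear combinations of their predecessors. Choose $\zeta_k$ with $\chi_l(\zeta_k)=\delta_{kl}$.

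Every weight listed before $\chi_k$ vanishes on $\zeta_k$. Hence $|\zeta_ku|\le C|u_{\chi_k}|$, where $C$ depends only on the finite set of weights, and so $|\chi_k(\eta)|\le C\kappa$. The element $\sum\chi_k(\eta)\zeta_k=O(\kappa)$ acts on $u$ as $\eta$ does.
\end{pf}

\begin{lemma}\label{apriori}
There are $\kappa_0,C>0$, depending only on the weights, with the following property. Take any compatible norm, a Hermitian operator $B\ge\delta>0$ commuting with $\Gamma$, and an invariant function $f$ with $|\nabla f(u)|\le\kappa\delta|u|$, where $0<\kappa\le\kappa_0$. Then every relative equilibrium of $\frac12\langle Bu,u\rangle+f(u)$ satisfies $|u|^2\le C|\M(u)|$.
\end{lemma}

\begin{pf}
We may assume that $u\ne0$ and that the velocity $\eta$ lies in $\mathfrak t$. Then $Bu+\nabla f(u)=\sum\chi(\eta)u_\chi$. Call $\chi$ \emph{large} if $|u_\chi|\ge2\kappa|u|$. Since $B$ preserves the weight spaces, the inner product with $u_\chi$ gives
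\begin{equation}\label{large}
\chi(\eta)\ge\delta/2\qquad\text{for every large }\chi.
\end{equation}
So the large weights lie in an open half-space. There is thus a $\zeta$, taken from a fixed finite list, with $\chi(\zeta)\ge1$ for all of them. By \eqref{weights}, $\M^\zeta(u)\ge\frac12(1-C'\kappa^2)|u|^2$.
\end{pf}

\head{Category of momentum levels} For $m\in\M(U)$ let $Z_m=\M^{-1}(\Gamma m)$. Near an orbit $\Gamma u$ this set has the form $\Gamma\times_{\Gamma_u}(\text{a cone})$ \cite{SL}. Hence every orbit has a neighborhood in $Z_m$ that deforms into it. All deformations are understood to be equivariant.

Let $\sigma_1,\dots,\sigma_s$ generate the invariant polynomials on $U$. For a smooth invariant function $g$, and positive invariant functions $b_k$, define the {\bfi descent field}
\begin{equation}\label{descent}
\X=-\sum_kb_k\,(X_{\sigma_k}g)\,X_{\sigma_k},\qquad\text{so that}\qquad \X g=-\sum_kb_k\,(X_{\sigma_k}g)^2.
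\end{equation}
It is equivariant, it preserves $\M$ by Noether's theorem, and it is complete for suitable $b_k$.

The zeros of $\X$, and of $\X g$, are exactly the relative equilibria of $g$. To see this, note that $X_{\sigma_k}g=-X_g\sigma_k$, and that the component of $X_g(u)$ normal to $\Gamma u$ is fixed by $\Gamma_u$. If this component is nonzero, the slice theorem gives an invariant function with nonzero derivative along $X_g(u)$. By Schwarz's theorem \cite{Sch}, that function is a smooth function of the $\sigma_k$.

Applying Lemma~\ref{apriori} and the descent field to $g=\frac12|u|^2$, for a fixed compatible norm, we obtain:
\begin{equation}\label{retract}
Z_m\cap\{|u|\le R\}\ \text{ is a strong deformation retract of $Z_m$ whenever }R^2>C|m|.
\end{equation}

We use a relative form of the equivariant category of \cite{CP}. Let $Z'$ and $W$ be invariant subsets of a $\Gamma$--space $Z$. Let $\gamma(W)$ be the least $k$ such that $W$ is covered by invariant open sets $O_0,\dots,O_k$, where $O_0$ deforms in $Z$ into $Z'$ and each other $O_l$ deforms in $Z$ into one orbit. Put $\Cat_\Gamma(Z,Z')=\gamma(Z)$ and $\Cat_\Gamma(Z)=\Cat_\Gamma(Z,\emptyset)$. The next lemma is the usual minimax principle.

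\begin{lemma}\label{LS}
Let $\X$ be a complete descent field of $g$, and let $W\subset Z=Z_m$ be closed, $\Gamma$--invariant, and forward invariant. Suppose that $Z$ deforms into $W$, that $g$ is bounded above on $W$, and that $\X g$ is bounded away from zero on $W$ outside a compact set. Suppose also that $W^b:=W\cap\{g\le b\}$ lies in $Z'$ for some $b$. Then the numbers
\[
c_k=\inf\{b:\gamma(W^b)\ge k\},\qquad 1\le k\le\Cat_\Gamma(Z,Z'),
\]
are finite. If $l$ of them equal $c$, then $W\cap\{g=c\}$ contains at least $l$ orbits of relative equilibria.
\end{lemma}

\begin{pf}
Pulling back covers shows that a deformation of $Z$ cannot decrease $\gamma$. Hence $\gamma(W)=\gamma(Z)$, and the $c_k$ are finite. Suppose that the level $c$ carries only $l'<l$ such orbits. Let $O$ be a union of $l'$ neighborhoods that deform into them. For small $\epsilon>0$ the flow takes $W^{c+\epsilon}\setminus O$ into $W^{c-\epsilon}$ in a fixed time. Thus $\gamma(W^{c+\epsilon})\le\gamma(W^{c-\epsilon})+l'$, a contradiction.
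\end{pf}

\section{Relative periodic orbits on energy and momentum levels}\label{s3}

Under (L), let $S$ be the unit sphere of $V_0$, and put
\[
S^-=S\cap\{Q<0\},\qquad Z_m^-=\{(q,p)\in Z_m:Q(q)<0\}.
\]
We call $Q$ {\bfi nonsingular} if $\nabla Q\neq0$ on $S$. Equivalently, $0$ is a regular value of $Q|_S$, which is an open and dense condition on invariant quartic forms. Under (T), we say that an RPO has {\bfi amplitude} $r>0$ if $\oint\partial_\lambda h_\lambda(x)=r^2$. The adjoint isotropy group of $\xi$ is denoted by $G^\xi$.

\begin{theorem}\label{A}
Assume {\rm (L)}. There is $c>0$ such that the following hold.
\begin{description}
\item[(i)] Let $Q$ be nonsingular. For all $|\lambda|<c$, $|\xi|<c$, and $0<|E|<c$, the Hamiltonian $h_\lambda$ has at least
\[
\Cat_{G^\xi\times S^1}(S,S^-)
\]
$G^\xi$--distinct RPOs with energy $E$ and phase shift $\exp(2\pi\xi)$. This number is positive unless $Q<0$ on $S$.
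\item[(ii)] If $Q<0$ on $S$ and {\rm (T)} holds, there is no RPO for $\lambda\le0$.
\item[(iii)] Let {\rm (T)} hold, with $Q$ arbitrary. For $0<r<c$ and $\eta=(\xi,\nu)$ with $|\eta-\eta_\circ|<c$, there are at least $\Cat_{G^\xi\times S^1}(S)$ $G^\xi$--distinct pairs $(\lambda,\text{RPO of }h_\lambda)$ with amplitude $r$ and velocity $\eta$.
\end{description}
\end{theorem}

\begin{theorem}\label{B}
There is $c>0$ such that the following hold for every nonzero $m=(\mu,j)\in\M(U)$. In each case we count $G$--distinct RPOs with momentum $\mu$ and action $j$.
\begin{description}
\item[(a)] If $0<\lambda<c$ and $|m|\le c\,\delta(\lambda)^3$, then $h_\lambda$ has at least $\Cat_\Gamma(Z_m)\ge1$ of them.
\item[(b)] Let {\rm (L)} hold and let $Q$ be nonsingular. If $|\lambda|<c$ and $|m|<c$, then $h_\lambda$ has at least $\Cat_\Gamma(Z_m,Z_m^-)$ of them. For $Q>0$ on $S$ this number is $\Cat_\Gamma(Z_m)$.
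\item[(c)] Let {\rm (L)} and {\rm (T)} hold. If $0<r<c$ and $|m|\le cr^2$, there are at least $\Cat_\Gamma(Z_m)$ pairs $(\lambda,\text{RPO of }h_\lambda)$ with amplitude $r$.
\end{description}
If $m$ is a regular value of $\M$, then none of these RPOs is a relative equilibrium of $h_\lambda$, and
\begin{equation}\label{explicit}
\Cat_\Gamma(Z_m)\ \ge\ n-\tfrac12(\dim G+\dim G_\mu).
\end{equation}
\end{theorem}

\begin{corollary}\label{energy}
Let $0<\kappa<1$ and take $c$ small enough. Let $m=(\mu,E)\ne0$ and $\lambda$ be in the range of {\rm (a)}, or in that of {\rm (b)} with $Q>0$ on $S$. Put $\Delta=\kappa|m|$ in the first case and $\Delta=\kappa(|m|+|\lambda|)$ in the second.

If $I=\{\mu\}\times[E-\Delta,E+\Delta]$ lies in $\M(U)$, then $h_\lambda$ has an RPO with momentum $\mu$ and energy $E$. If moreover $I$ consists of regular values, it has at least $\Cat_\Gamma(Z_m)$ of them.
\end{corollary}

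\begin{remark}\normalfont
Theorem~\ref{A}(iii) corresponds to the situation treated in the proof of \cite[Theorem 3.3]{COR}. Parts (i) and (ii) decide, for nonsingular $Q$, when energy and parameter can be prescribed independently.
\end{remark}

\begin{remark}\normalfont
Our hypotheses pass to closed subgroups of $G$. For the trivial subgroup, the corollary gives $n$ periodic orbits on each level $0<|E|\le c\,\delta(\lambda)^3$. Under (L), if some point of $V_0$ has finite isotropy in $\Gamma$, then $\M$ is onto by \eqref{qp}. The corollary then gives an RPO at \emph{every} nonzero energy and momentum in its range.
\end{remark}

\begin{remark}\normalfont
We do not obtain the energy version of Theorem~\ref{B}(c), or of Theorem~\ref{B}(b) for indefinite $Q$. The bound \eqref{explicit} is attained by torus actions (Example~\ref{ex2}), but it can be improved for particular representations (Section~\ref{so3}).
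\end{remark}

\subsection{Proofs}

By Proposition~\ref{red} and Lemma~\ref{vel}, it suffices to count small relative equilibria of $\hh_\lambda$.

\medskip
\begin{pf}[Proof of Theorem~\ref{B}(a)]
Write $\delta=\delta(\lambda)$, and split $U=U_+\oplus U_-$ according to the two groups of frequencies. The complex structure equal to $\pm\JJ$ on $U_\pm$ defines a compatible norm $|\cdot|_\lambda$. In this norm $\beta_\lambda=h^{(2)}_\lambda-\nu_\lambda\J$ equals $\frac12\langle Bu,u\rangle_\lambda$, with $B\ge\delta$ Hermitian.

Let $|\cdot|$ be a fixed norm. From $\delta|u|_\lambda^2\le2\beta_\lambda(u)\le C|u|^2$ we get, by symplectic duality,
\[
|u|\le C\sup_{|v|\le1}\omega(u,v)\le C|u|_\lambda\sup_{|v|\le1}|v|_\lambda\le C\delta^{-1/2}|u|_\lambda .
\]
Hence $\hh_\lambda-h_\lambda^{(2)}$ is $O(\delta^{-2}|u|^4_\lambda)$. Its gradient for the new norm is $O(\delta^{-2}|u|_\lambda^3)$, uniformly in $\lambda$. Take a cutoff function $\varphi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
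\begin{equation}\label{glambda}
g_\lambda=\beta_\lambda+\varphi\!\left(\frac{|u|_\lambda^2}{c_1\delta^3}\right)(\hh_\lambda-h^{(2)}_\lambda).
\end{equation}
The second term is supported where $|u|=O(\delta)$, and its gradient is at most $Cc_1\delta|u|_\lambda$. For small $c_1$, Lemma~\ref{apriori} shows that all relative equilibria of $g_\lambda$ in $Z_m$ satisfy $|u|_\lambda^2\le C|m|$.

If $|m|\le c\delta^3$ with $Cc<c_1$, they lie in the open set where $g_\lambda=\hh_\lambda-\nu_\lambda\J$. The function $g_\lambda$ is proper and bounded below. By \eqref{retract}, Lemma~\ref{LS} applies to a high sublevel set, with $Z'=\emptyset$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{B}(b)]
Let $d_\epsilon(q,p)=(\epsilon q,\epsilon^2p)$ and $f_*=\frac12|p|^2+Q(q)$. Then $\M\circ d_\epsilon=\epsilon^3\M$ and $f_*\circ d_\epsilon=\epsilon^4f_*$. Let $\varrho=(|q|^4+|p|^2)^{1/4}$, modified near the origin so as to be smooth and positive.

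The origin is the only relative equilibrium of $f_*$ with $\M=0$. Indeed, such a point satisfies $p=\eta q$ and $-\nabla Q(q)=\eta p$. Hence $|p|^2=\M^\eta=0$, so $\nabla Q(q)=0$ and $q=0$.

Choose the generators so that $\sigma_k\circ d_\epsilon=\epsilon^{w_k}\sigma_k$, and take $b_k=\varrho^{2-2w_k}$ in \eqref{descent}. On $\{\varrho\ge1\}$, the descent field of $f_*$ commutes with the dilations, and $\X f_*$ is homogeneous of degree $4$. By compactness $\X f_*<0$ on $\{\varrho=1,\ |\M|\le c_1\}$ for small $c_1$. After decreasing $c_1$ we obtain:
\begin{quote}
$(*)$ If $g$ is invariant, equals $f_*$ on $\{\varrho\ge3\}$, and is $C^1$--close enough to $f_*$, then its descent field is complete and $\X g\le-c_1$ on $\{\varrho\ge1,\ |\M|\le c_1\}$.
\end{quote}
Completeness holds because $\X\log\varrho$ is bounded.

Let $\varphi$ be an invariant cutoff equal to $1$ on $\{\varrho\le2\}$ and supported in $\{\varrho<3\}$. Put
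\begin{equation}\label{gb}
g=f_*+\varphi\cdot\big(\epsilon^{-4}(\hh_\lambda-\J)\circ d_\epsilon-f_*\big).
\end{equation}
By Proposition~\ref{red}(iii), $g-f_*=O(\epsilon+|\lambda|\epsilon^{-2})$ in every $C^k$ norm. Fix a small $\epsilon$, and then take $c\ll\epsilon^3$.

Apply Lemma~\ref{LS} to a high sublevel set of $g$ in $Z_{m/\epsilon^3}$. Its hypotheses follow from $(*)$, from \eqref{retract}, and from the fact that $Q<0$ wherever $g$ is sufficiently negative. The relative equilibria obtained lie in $\{\varrho<1\}$, so $d_\epsilon$ maps them to relative equilibria of $\hh_\lambda$. It also identifies the pair $(Z_{m/\epsilon^3},Z^-_{m/\epsilon^3})$ with $(Z_m,Z_m^-)$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{B}(c)]
Let $S_\alpha=\{q\in V_0:\alpha(q)=1\}$. For $q\in S_\alpha$ put
\[
F(q,p,t,\lambda,r)=r^{-2}(\hh_\lambda-\J)(rtq,rp/t)-\lambda .
\]
This function extends smoothly to $r=0$. There, by Proposition~\ref{red}(iii),
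\[
F=\frac{|p|^2}{2t^2}+\lambda\big(t^2-1+O(|p|)\big)+O(\lambda^2).
\]
At $p=0$, $r=0$, the point $(t,\lambda)=(1,0)$ is a nondegenerate critical point of $F$ in these two variables. So the equations $\partial_tF=\partial_\lambda F=0$ define invariant smooth functions $t(q,p,r)$ and $\lambda(q,p,r)$, for $|p|\le p_0$ and small $r$. Let $F_r(q,p)$ be the resulting value of $F$. At $r=0$ we find $\lambda=O(|p|^2)$ and $t=1+O(|p|)$, whence
\begin{equation}\label{F0}
F_0=\tfrac12|p|^2+O(|p|^3).
\end{equation}

A critical point of $F_r-\M^\zeta$ on $S_\alpha\times\{|p|<p_0\}$ gives a critical point of $F-\M^\zeta$ in $(q,p,t,\lambda)$. Then $u=(rtq,rp/t)$ is a relative equilibrium of $\hh_\lambda$ with velocity $\eta_\circ+\zeta$ and momentum $r^2\M(q,p)$. It also satisfies $\partial_\lambda\hh_\lambda(u)=r^2$. Since $\hh_\lambda-\M^\eta=\mathcal S\circ\Psi_\lambda$ and $\Psi_\lambda(u)$ is critical for $\mathcal S$, this says that the amplitude is $r$. Different orbits of $(q,p)$ give different pairs $(\lambda,\Gamma u)$.

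Define $g(sq,p/s)=F_r(q,p)+(s-1)^2$ on the compact region $q\in S_\alpha$, $|p|\le p_0$, $|s-1|\le\frac12$ of $U$. Its relative equilibria have $s=1$, because $\M$ does not depend on $s$. They are therefore critical points of the kind just described.

By \eqref{F0}, for small $p_0$ and then small $r$, we have $g>p_0^2/8$ on the boundary of the region. We also have $g<p_0^2/8$ where $s=1$ and $|p|\le p_0/4$. The set $W=Z_{m/r^2}\cap\{g\le p_0^2/8\}$ is thus compact and forward invariant under the descent field, which we cut off away from $W$.

By \eqref{retract}, $Z_{m/r^2}$ deforms into a set where $|q||p|\le Cc$. Since $q\ne0$ on it, the scaling $(tq,p/t)$ deforms it further into $\{q\in S_\alpha,\ |p|\le C'c\}$. For small $c$ the image lies in $W$, and Lemma~\ref{LS} applies.
\end{pf}

\begin{pf}[Proof of the last assertion of Theorem~\ref{B}]
If $m$ is regular, the isotropy groups in $Z_m$ are finite. Hence $\JJ u\notin\g u$, and the RPOs are not relative equilibria.

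For \eqref{explicit} we use powers of the reduced symplectic class, as is done for compact quotients in \cite{O}. Here we must find a compact cycle on which to integrate them. Fix a compatible norm and let $\mathcal O=\Gamma m$. With the appropriate K\"ahler structure on $\mathcal O$, the set $Z_m$ is the zero momentum level of $U\times\mathcal O$. By \cite{Ki,Sj}, its $\Gamma^\CC$--saturation $\mathcal U$ is open, and $Z_m/\Gamma=\mathcal U/\Gamma^\CC$ is a K\"ahler orbifold.

Let $\mathcal N\subset U$ be the null cone, the algebraic set of vectors whose $\Gamma^\CC$--orbit has $0$ in its closure. A vector with $\M=0$ has minimal norm in its $\Gamma^\CC$--orbit \cite{KN}. Thus $\mathcal N\cap\M^{-1}(0)=\{0\}$, and by homogeneity $\mathcal N\cap Z_m$ is compact. Consequently $(\mathcal N\times\mathcal O)\cap\mathcal U$ projects onto a compact analytic subset $\mathcal C$ of $Z_m/\Gamma$.

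Let $u$ minimize the norm on $Z_m$. It is a relative equilibrium of $\frac12|u|^2$, so after conjugation $iu=\eta u$ with $\eta\in\mathfrak t$. All weights occurring in $u$ equal $1$ on $\eta$. Perturb $\eta$ so that no weight of $U$ vanishes on it. The weight spaces with $\chi(\eta)>0$ then span a subspace of $\mathcal N$ that contains $u$. It has complex dimension $n$, because the weights come in opposite pairs. Therefore
\[
\dim_\CC\mathcal C\ \ge\ n+\dim_\CC\mathcal O-\dim\Gamma\ =\ n-\tfrac12(\dim G+\dim G_\mu)-1 .
\]
The top power of the K\"ahler form on $\mathcal C$ has positive integral. So the cup length of $Z_m/\Gamma$ is at least $\dim_\CC\mathcal C$, and $\Cat_\Gamma(Z_m)\ge\dim_\CC\mathcal C+1$.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{energy}]
At a relative equilibrium with $\M(u)=m'=(\mu,j)$, Euler's identity and Lemma~\ref{vel} give
\[
\hh_\lambda(u)=\langle m',\eta\rangle+O(|u|^4)=j+o(|m'|)+O(|u|^4).
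\]
In case (a), $|u|^4\le C\delta^{-2}|m'|^2\le C\delta|m'|$, so
\begin{equation}\label{Ej}
\hh_\lambda(u)=j+o(|m'|).
\end{equation}
In case (b) with $Q>0$, we have
\[
|u|^4\le C\,\bd(\hh_\lambda-\J)(u)u+C|\lambda||u|^2=o(|m'|+|\lambda|).
\]
In both cases $|\hh_\lambda(u)-j|\le\Delta$ for $m'\in I$, once $c$ is small.

The function $g$ used in the proof of (a) or (b) is proper, bounded below, and independent of $j$. Let $E_k(j)$ be the value of $\hh_\lambda$ that corresponds to the minimax value $c_k$ on $Z_{(\mu,j)}$. If $E_k$ is continuous, the last estimate gives a $j_k$ with $E_k(j_k)=E$.

The value $c_1$ is the minimum of $g$ on the level, a description that also makes sense at $(\mu,j)=0$. It is lower semicontinuous by properness. It is upper semicontinuous because the momentum map of a unitary representation sends invariant open sets to relatively open subsets of its image \cite[Theorems 2.6 and 4.2]{Kn}. This proves the first claim.

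Now let $I$ be regular and $R$ large. By Lemma~\ref{apriori}, the sphere $|u|=R$ is transverse to the levels. By Ehresmann's theorem, the sets $Z_{(\mu,j)}\cap\{|u|\le R\}$ form an equivariantly trivial bundle over $I$. By \eqref{retract}, $\gamma$ can be computed in these sets. So each $c_k$ is a minimax value of a continuous family of functions on a fixed compact space, and is continuous.

Different $j_k$ give different RPOs. If $l$ of the $j_k$ coincide, so do the corresponding minimax values, and Lemma~\ref{LS} gives $l$ orbits.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{A}]
\textbf{(i)} A critical point of $\hh_\lambda-\J-\K^\xi$ on $\{\hh_\lambda=E\}$ satisfies $X_{\hh_\lambda}(u)=\nu(\JJ+\xi)u$ for some $\nu$. The norm used in Lemma~\ref{vel} shows that $\nu\to1$ as $(u,\lambda,\xi)\to0$. So such a point gives an RPO with velocity $(\nu\xi,\nu)$ and the required phase shift.

Define $g$ by \eqref{gb}, with $\J+\K^\xi$ in place of $\J$. Put
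\[
k=\epsilon^{-4}(\hh_\lambda-\J)\circ d_\epsilon,\qquad \J_t=\J+t\epsilon\varphi k\quad(0\le t\le1).
\]
Then $\J_1=\epsilon^{-3}\hh_\lambda\circ d_\epsilon$ on $\{\varrho\le2\}$. For $|\lambda|\le\epsilon^2$, the function $k$ is uniformly $C^3$--bounded on $\{\varrho\le3\}$. Set
\[
B_t(u)=\int_0^1\nabla^2\J_t(su)\,ds,\qquad w(u)=\varphi(u)\int_0^1\nabla k(su)\,ds.
\]
The operator $B_t$ is symmetric and invertible, $\nabla\J_t(u)=B_t(u)u$, and $\varphi k=\langle u,w\rangle$. Hence the time-one map $\Theta$ of the field $-\epsilon B_t^{-1}w$ satisfies $\J_1\circ\Theta=\J$. It is equivariant, $C^1$--close to the identity, and equal to the identity on $\{\varrho\ge3\}$.

Now repeat the proof of Theorem~\ref{B}(b) for $g\circ\Theta$ on the manifold $Z=\{\J=E/\epsilon^3\}$. Use the descent field of the group $S^1$, averaged over $G^\xi$. Averaging preserves its zeros and property $(*)$. We obtain $\Cat_{G^\xi\times S^1}(Z,Z\cap\{Q<0\})$ critical orbits in $\{\varrho<1\}$, and $d_\epsilon\circ\Theta$ maps them to the desired points.

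By \eqref{qp}, $Z$ is an affine bundle over $V_0\setminus\{0\}$. So this pair is equivariantly homotopy equivalent to $(S,S^-)$. The category vanishes only if $S$ deforms into $S^-$, and then $S^-=S$ by degree theory.

\textbf{(ii)} At a relative equilibrium, the derivative of $\hh_\lambda(tq,p/t)$ at $t=1$ vanishes, since this scaling preserves $\M$. That derivative equals
\[
-|p|^2+2\lambda\alpha(q)+4Q(q)+o\big(|p|^2+|\lambda||q|^2+|q|^4\big).
\]
It is negative for small $u\neq0$ and small $\lambda\le0$.

\textbf{(iii)} By \eqref{F0}, the implicit function theorem eliminates $p$ from the critical point equation of $F_r-\M^{\eta-\eta_\circ}$. What remains is a smooth $G^\xi\times S^1$--invariant function on $S_\alpha\cong S$. It has at least $\Cat_{G^\xi\times S^1}(S)$ critical orbits.
\end{pf}

\subsection{Optimality of the estimates}\label{sharp}

In the first two examples $V=U=T^*\CC^n$, the group $G$ acts unitarily on $\CC^n$, and $\J=\langle p,iq\rangle$.

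\begin{example}[the range]\label{ex1}\normalfont
Let $h_\lambda=\J+\frac12|p|^2+\frac\lambda2|q|^2-\frac14|q|^4$, for which $\delta(\lambda)=\sqrt\lambda$. For an irreducible representation this family satisfies the hypotheses of \cite{COR}. Along an RPO of any size or period, $|q|^2$ attains a maximum. At that time
\[
\tfrac12\tfrac{d^2}{dt^2}|q|^2=|p|^2-\lambda|q|^2+|q|^4\le0 .
\]
So there is no nonzero RPO for $\lambda\le0$. For $\lambda>0$ we get $|q|^2\le\lambda$ and $|p|\le\lambda/2$ at that time, and hence $|h_\lambda|+|\M|\le C\delta^3$. The range in Theorem~\ref{B}(a) is therefore optimal up to the constant, for every representation.
\end{example}

\begin{example}[the numbers]\label{ex2}\normalfont
Let $G=\mathbb T^k$, $k<n$, rotate the first $k$ coordinates, and let $h_\lambda=\J+\frac12\sum_l(|p_l|^2+\lambda l^2|q_l|^2)$. At a regular value, the numbers $\mu_1,\dots,\mu_k$ and $j-\sum\mu_l$ are nonzero. For $\lambda>0$, a relative equilibrium consists of one normal mode in each of the first $k$ blocks and one in the sum of the other blocks. Their Krein signs and amplitudes are fixed by $m$. So there are exactly $n-k$ RPOs with velocity near $\eta_\circ$, and \eqref{explicit} is attained.

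For Theorem~\ref{A}(i), take $G$ trivial and
\[
h_\lambda=\J+\tfrac12|p|^2+\tfrac\lambda2|q|^2+|q|^2\sum_le_l|q_l|^2,
\]
with distinct nonzero $e_l$, of which $k$ are negative. Then $S^-/S^1$ retracts onto $\mathbb{CP}^{k-1}$, so cup products give $\Cat_{S^1}(S,S^-)\ge n-k$. At $\lambda=0$ the relative equilibria solve $p=(\nu-1)iq$ and $(\nu-1)^2q=\nabla Q(q)$. They lie over the coordinate axes with $e_l>0$, and each small nonzero energy level carries exactly $n-k$ of them.
\end{example}

\begin{example}[the Krein signs]\normalfont
The definiteness in (K) cannot be omitted, as the following adaptation of an example of Moser \cite{Mo} shows. Let $A_\lambda$ be the linearization in Example~\ref{ex1}. It acts on $x=(q,p)$, and we let $y=(q',p')$ be the dual variable. Put $\beta=\lambda|q|^2+|p|^2$ and $\beta'=|q'|^2+\lambda|p'|^2$. On $T^*U$ take
\[
h_\lambda=\langle y,A_\lambda x\rangle+(\beta+\beta')\langle x,y\rangle.
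\]
The eigenvalues move as before. However,
$\frac d{dt}(\beta-\beta')=2(\beta+\beta')^2+8\lambda\langle x,y\rangle^2$,
so there is no nonzero RPO for $\lambda>0$.
\end{example}

\section{Non-periodic relative periodic orbits without extra hypotheses}\label{s4}

\subsection{A necessary and sufficient condition}

Only (H1), (H2), and (K) are assumed here.

\begin{theorem}\label{C}
Non-periodic RPOs accumulate at the bifurcation point if and only if some element of $\g$ does not act on $U$ as a multiple of $\JJ$.

More precisely, let $\zeta$ be such an element with $\exp(2\pi\zeta)=e$. For every small $\lambda_1>0$ there is $\rho_0>0$ with the following property. For each $\rho\in(0,\rho_0)$ and each $E$ sufficiently close to $0$, some $h_\lambda$ with $0<\lambda<\lambda_1$ has an RPO with energy $E$ and phase shift $\exp(2\pi\rho\zeta)$. If $\rho$ is irrational, this RPO is dense in a two-torus.
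\end{theorem}

\begin{pf}
If $\g$ acts by multiples of $\JJ$, every trajectory $\psi_\lambda(\exp(t\eta)u)$ is periodic. Otherwise an element $\zeta$ as in the statement exists, because generators of circle subgroups span $\g$. We replace $G$ by the circle generated by $\zeta$.

The weights of $\Gamma$ are now $(a,1)$ on $U_+$ and $-(a,1)$ on $U_-$, where $a$ takes at least two integer values. Hence $\M$ is onto. Let $k=\max|a|$. We consider values $m=(\mu,j)$ with $\mu>0$ and $|j|\le\mu/2k$. They are regular, since they are not proportional to any weight.

\head{The drift does not vanish.} Let $m$ be in the range of Theorem~\ref{B}(a). Let $u\in Z_m$ be a relative equilibrium of \eqref{glambda}, and let $(s\zeta,\nu)$ be its velocity for $\hh_\lambda$, which is unique. We claim that there are large weights $(a,1)$ and $-(b,1)$ with $a>b$.

Otherwise some $l\in[-k,k]$ satisfies $a\le l\le b$ for all large weights of these two forms. Then \eqref{weights} and Lemma~\ref{apriori} give
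\[
\mu/2\le\mu-lj\le C\kappa^2|u|_\lambda^2\le C'\kappa^2\mu .
\]
This is false if $c_1$ in \eqref{glambda}, and with it $\kappa$, is small. Adding the inequalities \eqref{large} for the two weights yields $(a-b)s\ge\delta(\lambda)$. Thus $s/\nu\ge\delta(\lambda)/4k$.

Put $\rho_0=\delta(\lambda_1)/4k$ and let $0<\rho<\rho_0$. By Lemma~\ref{vel}, there is $\lambda_2\in(0,\lambda_1)$ at which all these relative equilibria have $s/\nu<\rho$. Fix $\mu$ so small that the whole rectangle
\[
P=[\lambda_2,\lambda_1]\times[-\mu/2k,\mu/2k]
\]
of parameters $(\lambda,j)$ is in the range of Theorem~\ref{B}(a). Let $|E|\le\mu/4k$.

On the compact set of relative equilibria over $P$ consider the continuous map
\[
\mathbf e=(s/\nu-\rho,\ \hh_\lambda-E).
\]
Its first component is negative at $\lambda=\lambda_2$ and positive at $\lambda=\lambda_1$. By \eqref{Ej}, its second component has the sign of $j$ when $j=\pm\mu/2k$. We show that $\mathbf e$ has a zero.

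\head{A fixed point argument.} For large $R$, the spaces $(Z_{(\mu,j)}\cap\{|u|\le R\})/\Gamma$ form a trivial bundle over the interval of $j$, as in the proof of Corollary~\ref{energy}. The fiber $X$ is a compact polyhedron. The diagonal torus of a unitary weight basis of $U$ acts on $X$. Its fixed points are the classes of the vectors with exactly two nonzero coordinates, and they form a finite nonempty set. So $X$ has positive Euler characteristic.

Choose $R$ so that, for all parameters in $P$, the ball contains a sublevel set of $g_\lambda$ with all the relative equilibria in its interior. For a large fixed time, the flow of the descent field then induces a continuous family of maps $\phi_z:X\to X$, $z\in P$. They are homotopic to the identity by \eqref{retract}. Their fixed points are exactly the orbits of relative equilibria.

Extend $\mathbf e$ continuously to $X\times P$, and let $\pi:\R^2\to P$ be the nearest point projection. The map
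\[
(x,z)\longmapsto\big(\phi_z(x),\ \pi(z-\mathbf e(x,z))\big)
\]
has Lefschetz number equal to the Euler characteristic of $X$, so it has a fixed point $(x,z)$. Here $x$ is an orbit of relative equilibria. The signs of $\mathbf e$ exclude $z\in\partial P$, and hence $\mathbf e(x,z)=0$.

The resulting RPO has the required energy and phase shift. Since $\Gamma_u$ is finite, $\psi_\lambda(\Gamma u)$ is a two-torus, and the trajectory is dense in it when $\rho$ is irrational.
\end{pf}

Without a condition on the nonlinear terms one cannot obtain more than two frequencies: the quadratic part of Example~\ref{ex1} has only two. On the other hand, no RPO has more than $\operatorname{rank}G+1$. This maximum is typical in the following sense, without the dimension restriction of \cite[Theorem 4.2]{COR}.

\begin{proposition}
Suppose that some point of $U$ has finite isotropy in $\Gamma$. For all $t\in\R$ outside a countable set, the family $h_\lambda+\frac t2|\K|^2$ has RPOs that accumulate at the bifurcation point and are dense in tori of dimension $\operatorname{rank}G+1$.
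\end{proposition}

\begin{pf}
The cone $\M(U)$ has interior points. For almost every $m=(\mu,j)$ in it, $m$ is regular and $\mu$ generates a maximal torus $T$ of $G$. Theorem~\ref{B}(a) gives a sequence of RPOs of the family $h_\lambda$, with such momenta, that tends to the bifurcation point.

Take one of them, with velocity $(\xi,\nu)$. Then $\xi\in\g_\mu=\operatorname{Lie}T$. The same loop solves \eqref{rpo} for the modified Hamiltonian, with velocity $(\xi+t\mu,\nu)$. Each nontrivial character of $T\times S^1$ annihilates this vector for at most one $t$. So the vector generates $T\times S^1$ for all but countably many $t$. The isotropy group of the loop is finite, and the claim follows.
\end{pf}

\subsection{The case of $SO(3)$ symmetry}\label{so3}

Assume (L), and let $V_0$ be the space of complex spherical harmonics of degree $l\ge2$, so that $n=2l+1$. The case $l=2$ is studied in \cite[Section 4.4]{COR}. A nonzero vector has infinite isotropy exactly when it is a weight vector for the rotations about some axis. Hence $\M$ is onto. With the usual norm on $\mathfrak{so}(3)$, the value $(\mu,j)$ is regular unless $|\mu|=k|j|$ for some $k\in\{0,\dots,l\}$.

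\begin{proposition}
At every regular value, $\Cat_\Gamma(Z_m)\ge2l$.
\end{proposition}

\begin{pf}
The group $\mathbb T=\Gamma_m$ is a two-torus, and $H^*(Z_m/\Gamma;\R)=H^*_{\mathbb T}(\M^{-1}(m);\R)$. Let $F\subset S$ be the set of points with infinite isotropy. It is the union of $l+1$ connected $\Gamma$--orbits of codimension $4l-2$. By the Thom isomorphism, the kernel of
\[
H^{4l-2}_{\mathbb T}(S)\longrightarrow H_{\mathbb T}^{4l-2}(S\setminus F)
\]
has dimension at most $l+1$. As $\dim S=4l+1$, the domain is the space of forms of degree $2l-1$ in two variables, which has dimension $2l>l+1$. So some product of $2l-1$ classes from $H^2(B\mathbb T)$ is nonzero on $S\setminus F$.

Choosing the shortest $p$ with $\M(q,p)=m$ defines a continuous $\mathbb T$--equivariant map from $S\setminus F$ to $\M^{-1}(m)$. The product is therefore nonzero on $Z_m/\Gamma$ as well.
\end{pf}

For $l=2$, Corollary~\ref{energy} thus gives an RPO at every nonzero energy and momentum in its range. It gives at least four when $I$ avoids the cones $|\mu|=0,\ |j|,\ 2|j|$.

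The isotropy types $\mathbb Z_2$ and $1$, which \cite{COR} leaves untreated, also carry non-periodic RPOs. Restrict to $SO(2)\times S^1$, fix $\lambda>0$, and take weights $a>b$. By irreducibility, $\beta_\lambda=\frac\delta2|u|_\lambda^2$. On the level $(\mu,j)=(1,0)$, the vectors whose only components have weights $(a,1)$ and $-(b,1)$ form one orbit of relative equilibria of $\beta_\lambda$. Its drift is $s=2\delta/(a-b)$.

On the other weight spaces the reduced Hessian has the nonzero eigenvalues $(a-a')s$ and $(b'-b)s$. After rescaling, the orbit therefore continues uniquely to $\hh_\lambda$ for small $\mu$. The continuation is continuous in $\lambda$ on compact intervals and keeps its isotropy group. That group lies in $SO(2)\times S^1$, because the momentum of the unperturbed orbit is nonzero and parallel to the axis. It is trivial for $(a,b)=(1,0)$ and is $\mathbb Z_2$ for $(a,b)=(2,0)$. Since $\delta(\lambda)\to0$, the ratio $s/\nu$ is not constant on a suitable interval of $\lambda$, and so it takes irrational values.

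\section{Appendix: proof of Proposition~\ref{red}}

The loop $x_*(u,\eta,\lambda)$ depends on the velocity. We remove this dependence, first for $\xi$ and then for $\nu$, at the cost of errors that vanish on solutions. We use the following classical results, in which $y$ denotes auxiliary parameters.
\begin{itemize}
\item (Schwarz \cite{Sch}, Po\'enaru \cite{Po}.) A smooth $G$--invariant function of $(u,y)$ is a smooth function of $y$ and of generators of the invariant polynomials. A smooth equivariant map is a combination, with such coefficients, of generators of the module of equivariant polynomial maps.
\item (Malgrange; see \cite[Chapter IV]{GG}.) Let $\mathcal E$ be a finitely generated module over the smooth germs in $(y,\nu)$. Elements that span $\mathcal E/(y)\mathcal E$ over $\R$ generate $\mathcal E$ over the smooth germs in $y$.
\end{itemize}

Replace $h_\lambda(v)$ by $\epsilon^{-2}h_\lambda(\epsilon v)$. The vector field becomes $A_\lambda v+\epsilon Y(v)$, with $Y$ smooth in $(v,\lambda,\epsilon)$. We work in a fixed neighborhood of $(u,\lambda,\epsilon,\eta)=(0,0,0,\eta_\circ)$ and omit $(\lambda,\epsilon)$ from the notation. At the end we fix a small $\epsilon>0$ and scale back.

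\subsection{Elimination of the drift}

Choose $d$ so large that the $G$--invariant polynomials on $U$, and the $G$--equivariant polynomial maps $U\to V$, are generated in degrees at most $d$. Let $\Sigma$ be the dual of the space of $G$--invariant polynomials of degree at most $d$ without constant term. Let $\sigma:U\to\Sigma$ be the evaluation map.

The operators $\JJ$ and $A_\lambda$ induce linear operators $\JJ_\Sigma$ and $A_\Sigma$ on $\Sigma$. Split $\Sigma=\Sigma_0\oplus\Sigma_1$ into the $S^1$--fixed subspace and its invariant complement, and write $\sigma=(\sigma_0,\sigma_1)$.

Let $\mathcal P(W)$ denote the $G$--equivariant polynomial maps $U\to W$ of degree at most $d$. The circle acts on $\mathcal P(N^k)$ by conjugation, with generator
\[
(\mathcal TP)(u)=\partial_\theta P(u)-DP(u)\JJ u.
\]
For $P\in\mathcal P(N^1)$ put $x=u+P(u)$ and $y=\Pi\mathcal R(x,\eta)$. We want, at a given point $u$,
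\begin{equation}\label{inv}
\mathcal R(x,\eta)=y+DP(u)y .
\end{equation}
Because $DP(u)\xi u=\xi P(u)$, the drift cancels from this equation. What remains is
\begin{equation}\label{inv2}
\nu(\mathcal TP)(u)-A_\lambda P(u)+DP(u)A_\lambda u=\epsilon\big[(1-\Pi)Y(x)-DP(u)\Pi Y(x)\big].
\end{equation}

The bracket can be written as $\mathcal F(\sigma(u),P)(u)$, with $\mathcal F:\Sigma\times\mathcal P(N^1)\to\mathcal P(N^0)$ smooth. To see this, apply the first result above to $Y(P'(u))$ and to $DP'(u)P''(u)$. Here $P'\in\mathcal P(V)$ and $P''\in\mathcal P(U)$ are finite dimensional parameters, and the second expression is treated bilinearly. Then use these formulas pointwise in $\theta$. By averaging, we make $\mathcal F$ equivariant under $S^1$.

We now regard $s\in\Sigma$ as an independent parameter and solve
\begin{equation}\label{frozen}
\nu\mathcal TP-A_\lambda P+DP\cdot A_\lambda=\epsilon\mathcal F(s,P)\qquad\text{in }\mathcal P(N^0).
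\end{equation}
At $\nu=1$, $\lambda=0$, the left side is $LP+DP\cdot(A_0-\JJ)$. The second operator is nilpotent and commutes with the isomorphism $L$, so the sum is invertible. The implicit function theorem gives a unique small solution $P(s,\nu)$. It is smooth, $S^1$--equivariant in $s$, and zero at $\epsilon=0$.

For $s\in\Sigma_0$, equivariance gives $\mathcal TP=0$. By uniqueness, $P(s,\nu)$ is then independent of $\nu$.

Put $x(u,\nu)=u+P(\sigma(u),\nu)(u)$ and $y(u,\eta)=\Pi\mathcal R(x(u,\nu),\eta)$. The map $x$ is $\Gamma$--equivariant. Evaluating \eqref{frozen} at $u$, with $s=\sigma(u)$, gives \eqref{inv2} and hence \eqref{inv}. Thus
\begin{equation}\label{step1}
\mathcal R(x(u,\nu),\eta)=y+O(\epsilon|y|)\qquad\text{in }\mathcal L^0 .
\end{equation}

\subsection{Elimination of the frequency}

By the properties of $P$ and Hadamard's lemma,
\begin{equation}\label{had}
x(u,\nu)(0)=u+\epsilon w_0(u)+\epsilon\,b(u,\nu)\sigma_1(u),
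\end{equation}
with $w_0$ and the matrix $b$ smooth. Consider
\[
z(u,\nu)=\JJ_\Sigma^{-1}D\sigma_1(u)\,y(u,\eta),\qquad\text{where}\quad y=A_\lambda u+\epsilon\Pi Y(x)-\xi u-\nu\JJ u .
\]
It does not depend on $\xi$, since $\sigma_1$ is $G$--invariant. As a function of $u$ it is $G$--invariant and $S^1$--equivariant.

By Schwarz's theorem and averaging, $D\sigma_1(u)\Pi Y(x)$ is an $S^1$--equivariant function of $\sigma(u)$ with values in $\Sigma_1$. Such a function vanishes on $\Sigma_0$. Hence
\[
z=C(u,\nu)\,\sigma_1(u),\qquad C=\JJ_\Sigma^{-1}A_\Sigma-\nu+\epsilon\,C_1(u,\nu),
\]
for a smooth matrix $C_1$.

Let $\mathcal E$ be the module of row vectors of germs in $(u,\lambda,\epsilon,\nu)$, modulo the rows of $C$. At $(u,\lambda,\epsilon)=0$ we have $C=C_0-\nu$ with $C_0$ constant. Modulo the rows of $C_0-\nu$, any row of germs in $\nu$ is congruent to a polynomial row, by division by $\det(C_0-\nu)$. It is then congruent to a constant row, since $\nu r\equiv rC_0$.

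By Malgrange's theorem, $b=b_0(u)+b_1(u,\nu)C$. Substituting in \eqref{had} and averaging over $G$, we get
\[
x(u,\nu)(0)=u+\epsilon w(u)+\epsilon\,b_2(u,\nu)z(u,\nu),
\]
where $w$ is $G$--equivariant and independent of $\nu$. Define the $\Gamma$--equivariant map
\[
\Psi(u)=u+\epsilon(1-\Pi)\big[\theta\mapsto w(e^{\theta\JJ}u)\big].
\]
We have $x(u,\nu)(\theta)=x(e^{\theta\JJ}u,\nu)(0)$ and $z(e^{\theta\JJ}u,\nu)=e^{\theta\JJ_\Sigma}z(u,\nu)$. Therefore $x(u,\nu)-\Psi(u)=O(\epsilon|y|)$ in $\mathcal L^1$. Together with \eqref{step1}, this gives the key estimate
\begin{equation}\label{key}
\|(1-\Pi)\mathcal R(\Psi(u),\eta)\|_{\mathcal L^0}=O\big(\epsilon\,|\Pi\mathcal R(\Psi(u),\eta)|\big).
\end{equation}

\subsection{End of the proof}

We have $\bd(\mathcal S\circ\Psi)=\Omega(\mathcal R,D\Psi\,\cdot)$ and $D\Psi=\mathrm{Id}+O(\epsilon)$. For small $\epsilon$, \eqref{key} shows that $u$ is critical for $\mathcal S\circ\Psi$ if and only if $\mathcal R(\Psi(u),\eta)=0$. Evaluation at $\theta=0$ is $C^1$--close to the inclusion of $U$, so it is an embedding.

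Next, compare $\Psi(u)$ with $x_*=x_*(u,\eta)$. Since $L$ is invertible on $N^1$, their distance is bounded by a constant times the left side of \eqref{key}. It is therefore $O\big(\epsilon(|\mathcal R(x_*,\eta)|+\|\Psi(u)-x_*\|)\big)$, and so
\begin{equation}\label{close}
\|\Psi(u)-x_*(u,\eta)\|_{\mathcal L^1}=O\big(\epsilon\,|\mathcal R(x_*(u,\eta),\eta)|\big).
\end{equation}
Every small solution of \eqref{rpo} is of the form $x_*$, and hence of the form $\Psi(u)$. In particular $\Psi(0)=0$.

If $A_\lambda u=\nu\JJ u$, apply \eqref{close} to $tu$ with $\eta=(0,\nu)$. This gives $\Psi(tu)=tu+O(t^2)$. For $\lambda>0$ such vectors span $U$, by (K). By continuity, $D\Psi(0)=\mathrm{Id}$ for $\lambda\ge0$.

The form $\Psi^*\Omega=\omega+O(\epsilon)$ is symplectic and invariant, with momentum map $\mathcal M\circ\Psi$. Moser's proof of the Darboux theorem, with the radial primitive, gives a smooth family of equivariant local diffeomorphisms $\phi$ with $\phi(0)=0$ and $\phi^*\Psi^*\Omega=\omega$. They are tangent to the identity for $\lambda\ge0$.

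Put $\Psi_\lambda=\Psi\circ\phi$. Then $\mathcal M\circ\Psi_\lambda$ is a momentum map for $\omega$ that vanishes at $0$, so it equals $\M$. This proves (i) and (ii). Since $\hh_\lambda$ is even, it also proves the first part of (iii).

Finally let $\lambda=0$, $\eta=\eta_\circ$, and $q\in V_0$. The maps $\phi$ and $u\mapsto\mathcal R(x_*(u),\eta_\circ)\in U$ are odd, with linear parts $\mathrm{Id}$ and $A_0-\JJ$. Hence $\phi(q)=q+O(|q|^3)$, and $\mathcal R$ is $O(|q|^3)$ at both $x_*(q)$ and $x_*(\phi(q))$. By \eqref{close}, $\Psi_0(q)=x_*(q)+O(|q|^3)$. Taylor's formula at $x_*(q)$ now gives
\[
(\hh_0-\J)(q)=\mathcal S(\Psi_0(q))=\mathcal S(x_*(q))+O(|q|^6),
\]
which is the second part of (iii).\ \ \ $\blacksquare$

\end{document}
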